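\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Baire}{{\NN^\NN}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\ACC}{\mathrm{ACC}}
\newcommand{\LPO}{\mathrm{LPO}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\leqWt}{\leq_{\mathrm{W}}^{\mathrm{t}}}
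\newcommand{\nleqWt}{\nleq_{\mathrm{W}}^{\mathrm{t}}}
\newcommand{\bPi}{\boldsymbol{\Pi}^0_2}

\title{The spaces with continuous overt choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Overt choice asks for a point of a closed set, given the open sets that meet it. De Brecht, Pauly and Schr\"oder proved that a countably-based $T_1$-space has continuous overt choice iff it is quasi-Polish. We remove both hypotheses: an arbitrary represented space has continuous overt choice iff it carries a certain tree of open covers, which we call a choice sieve. It follows that the $T_1$-spaces with continuous overt choice are exactly the quasi-Polish ones, with no countable base assumed. The countably-based spaces with continuous overt choice turn out to be the continuously coinitial subspaces of quasi-Polish spaces. We also prove a computable version of the characterization, and show by examples that the hypotheses in these consequences are needed.
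\end{abstract}

\section{Introduction}

Suppose that we know a closed set of solutions only through positive tests: whenever an open set contains a solution, we are eventually told so. In which spaces can we then write down a solution? De Brecht, Pauly and Schr\"oder \cite{dBPS} call this task \emph{overt choice} and denote it by $\VC_\XX$. As they explain, for admissibly represented $\XX$ its continuity amounts to Michael's zero-dimensional selection theorem \cite{michael} holding for maps from separable metrizable spaces into $\XX$.

For metric spaces the answer is completeness. Overt choice is computable on complete computable metric spaces \cite{presser}, and van Mill, Pelant and Pol \cite{vMPP} showed that Michael's theorem needs a complete target. The strongest characterization we know of is the one in \cite{dBPS}: a countably-based $T_1$-space has continuous overt choice iff it is quasi-Polish.

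Less has been known outside that class. In the absence of a countable base, \cite{dBPS} settles the CoPolish spaces and the $T_1$-spaces that are not Fr\'echet-Urysohn, and Feng, Gruenhage and Shen \cite{FGS} derive convergence properties from the existence of selections (see also \cite{CMS}). In the absence of the $T_1$-axiom the characterization is false, since a least element makes overt choice trivial. We are not aware of any proposed replacement.

\paragraph*{Our contributions}
We characterize the continuity of overt choice for all represented spaces, by the existence of a \emph{choice sieve} (Theorem \ref{theo:main}). For admissibly represented spaces this is a purely topological condition. It has the following consequences.
\begin{itemize}
\item A represented $T_1$-space has continuous overt choice iff it is quasi-Polish and its representation is admissible (Theorem \ref{theo:t1}).
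\item A countably-based space has continuous overt choice iff it is a continuously coinitial subspace of a quasi-Polish space (Theorem \ref{theo:cb}).
\item A countably-based space is quasi-Polish iff it is sober and all its open subspaces have continuous overt choice (Corollary \ref{corr:sober}). Here the countable base cannot be dropped (Proposition \ref{prop:example}).
\end{itemize}
It is observed in \cite{dBPS} that the computable version of their characterization fails. We show that it holds for computably overt, computably Hausdorff subspaces of $\OO(\NN)$, and hence for computable metric spaces (Theorem \ref{theo:effective}). Finally, the Weihrauch degree of overt choice detects whether an admissibly represented $T_1$-space is countably-based (Corollary \ref{corr:summary}).

Our main proof builds on two earlier ideas. From the proof of \cite[Theorem 22]{dBPS} we take the device of feeding a realizer finite sets, and retaining a point once the output has excluded it. The diagonalization in Lemma \ref{lemma:successor} and Proposition \ref{prop:acc} develops the arguments for fan-like spaces in \cite[Proposition 57]{dBPS} and \cite{FGS}. The additional ingredients are a second way for the construction to terminate, which has no counterpart among metric spaces beyond isolated points, and a minimality argument (Lemma \ref{lemma:minimal}) that extracts open sets from a realizer.

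\section{Background on represented spaces and overt choice}

\subsection{Represented spaces and their topology}

We refer to \cite{pauly,schroder} for details. A \emph{represented space} $\XX=(X,\delta)$ is a set with a partial surjection $\delta:\subseteq\Baire\to X$, and $q$ is a \emph{name} of $\delta(q)$. All our spaces are non-empty. A multivalued function is \emph{continuous} (\emph{computable}) if a continuous (computable) map takes names of inputs to names of valid outputs.

We give $X$ the final topology of $\delta$. The representation is \emph{admissible} if $X$ is $T_0$ and every topologically continuous $h:\subseteq\Baire\to X$ equals $\delta\circ H$ for some continuous $H$. The topological spaces that carry such a representation are the $\mathrm{qcb}_0$-spaces.

We write $y\leq x$ for $y\in\cl\{x\}$, and $\up M$, $\dn M$ for the upward and downward closure of $M$ in this preorder. Open sets are upward closed, and $\dn F$ is closed for finite $F$. The prefix relation is $\sqsubseteq$, and $p|n$ is the prefix of $p$ of length $n$. For $\sigma\in\NN^*$ let
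\[[\sigma]=\{\delta(q)\mid \sigma\sqsubseteq q\in\dom(\delta)\}.\]
If $q$ names a point of an open set $U$, then $\up[q|n]\subseteq U$ for all large $n$. Hence every union of open sets is the union of a countable subfamily, and every subset of $X$ is separable.

A name of $U$ in the space $\OO(\XX)$ of open sets enumerates words, such that a $\delta$-name denotes a point of $U$ iff it extends one of them. The space $\VV(\XX)$ consists of the closed subsets of $X$. A name of $A\in\VV(\XX)$ is a continuous procedure that reads a name of $U\in\OO(\XX)$ and accepts after finitely many steps iff $U\cap A\neq\emptyset$.

The space $\OO(\NN)$ is the power set of $\NN$, represented by enumerations. Its basic open sets are $B_e=\{z\mid e\subseteq z\}$ for finite $e$, and $\leq$ is inclusion. Every countably-based $T_0$-space embeds into it.

\subsection{Overt choice and quasi-Polish spaces}

\begin{definition}[\cite{dBPS}]
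\emph{Overt choice} $\VC_\XX:\subseteq\VV(\XX)\rightrightarrows\XX$ accepts any non-empty $A$, and its valid outputs are the points of $A$.
\end{definition}

A subset of $\OO(\NN)$ is $\bPi$ if it is defined by countably many conditions $z\in U_n\Rightarrow z\in V_n$ with $U_n,V_n$ open. It is $\Pi^0_2$ if these sets can be taken uniformly c.e.\ open. A space is \emph{quasi-Polish} if it is homeomorphic to a $\bPi$-subset of $\OO(\NN)$; such spaces are sober \cite{debrecht}. A represented space is \emph{precomputably quasi-Polish} if it is computably isomorphic to a $\Pi^0_2$-subspace of $\OO(\NN)$. It is \emph{computably quasi-Polish} if in addition it is \emph{computably overt}, meaning that $X$ is a computable point of $\VV(\XX)$ \cite{dBPS} (see also \cite{HRSS}).

We use the following results, numbered as in the arXiv version of \cite{dBPS}.

\begin{fact}[\cite{dBPS}]\label{fact:known}\leavevmode
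\begin{enumerate}
\item If $\XX$ is precomputably quasi-Polish, then $\VC_\XX$ is computable, and so is finding a dense sequence in a non-empty $A\in\VV(\XX)$. Both tasks are continuous on admissibly represented quasi-Polish spaces (Theorem 20, Corollary 21, and their relativizations).
\item An admissibly represented countably-based $T_1$-space with continuous overt choice is quasi-Polish (Theorem 22).
\item If the set of all enumerations of members of $X\subseteq\OO(\NN)$ is a $\Pi^0_2$-subset of $\Baire$, then the subspace $\XX$ is precomputably quasi-Polish (Theorem 12, applied to the restricted enumeration representation).
\end{enumerate}
\end{fact}

\section{Fundamentals on presentations of overt sets}

We first describe the names for $\VV(\XX)$ in a way that does not need a countable base. This is a variant of the pseudobase technique of Schr\"oder \cite{schroder}; we include proofs because we do not assume admissibility.

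Let $\PP$ be the countable family of all non-empty sets $\up([\sigma_0]\cup\dots\cup[\sigma_k])$. It contains $X$ and is closed under finite unions. Whenever $x\in U$ with $U$ open, some $P\in\PP$ satisfies $x\in P\subseteq U$.

\begin{definition}
A \emph{presentation} of a non-empty closed set $A$ is a sequence $p\in\PP^\NN$ such that every entry $p(j)$ meets $A$, and every open set that meets $A$ includes some entry.

An \emph{exhaustion} of an open set $U$ is an increasing sequence of upward closed sets $H_k\subseteq U$, such that every name of a point of $U$ has a prefix $\sigma$ with $[\sigma]\subseteq H_k$ for some $k$.
\end{definition}

A presentation determines $A$. A finite word over $\PP$ whose entries all meet $A$ extends to a presentation of $A$, by listing all members of $\PP$ that meet $A$.

\begin{lemma}\label{lemma:exhaustion}
Let $(H_k)_{k\in\NN}$ be an exhaustion of $U$.
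\begin{enumerate}
\item If $x_k\notin H_k$ for all $k$, then $U\setminus\bigcup_k\dn x_k$ is open and includes $H_0$.
\item Every compact $K\subseteq U$ is included in some $H_k$.
\item If $p$ presents $A$ and $A\cap U\neq\emptyset$, then $p(j)\subseteq H_k$ for some $j,k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $H_m$ is disjoint from $\dn x_k$ for all $k\geq m$. Given a name of a point of the set in question, take a prefix $\sigma$ with $[\sigma]\subseteq H_m$ for some $m$. Then lengthen $\sigma$ until $[\sigma]$ also avoids the closed set $\bigcup_{k<m}\dn x_k$.

(2) Otherwise pick $x_k\in K\setminus H_k$. By (1), applied to tails of the exhaustion, the sets $U\setminus\bigcup_{k\geq n}\dn x_k$ form an increasing open cover of $U$. None of them includes $K$, contradicting compactness.

(3) Choose $m$ with $A\cap H_m\neq\emptyset$. If the claim fails, pick $x_k\in p(k)\setminus H_{m+k}$. By (1), the set $U\setminus\bigcup_k\dn x_k$ is open and meets $A$. It includes no entry of $p$, a contradiction.
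\end{proof}

\begin{lemma}\label{lemma:presentation}
Presentations and $\VV(\XX)$-names of non-empty closed sets can be translated into each other continuously.
\end{lemma}
\begin{proof}
Let $p$ present $A$. Given a name of $U$, let $H_k$ be the union of the sets $\up[\sigma]$ for the words $\sigma$ enumerated in the first $k$ steps. This is an exhaustion of $U$. By Lemma \ref{lemma:exhaustion}, $A$ meets $U$ iff $p(j)\subseteq H_k$ for some $j,k$. We accept when we find such a pair.

Conversely, run a name of $A$ on all finite enumerations. Whenever it accepts one listing $\sigma_0,\dots,\sigma_k$, put $P=\up\bigcup_i[\sigma_i]$ on our list. This set meets $A$, for otherwise the accepted enumeration would extend to a name of $X\setminus A$. If $U$ meets $A$, then some prefix of a name of $U$ is accepted, and the resulting $P$ is included in $U$. Repeating entries if necessary, we obtain a presentation.
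\end{proof}

\section{Overt choice for arbitrary represented spaces}

\subsection{Defining choice sieves}

There are two ways to find a point of $A$. We may follow ever smaller open sets that meet $A$, and pass to a limit. Or we may learn that $A$ meets a set with a lower bound, and return that bound. The next definition prepares for the second way.

\begin{definition}
A non-empty open set $U$ is \emph{grounded in} $Q\subseteq X$ if there is a sequence $(d_k)_{k\in\NN}$ in $Q$ such that every compact $K\subseteq U$ satisfies $K\subseteq\up d_k$ for all but finitely many $k$.
\end{definition}

\begin{definition}\label{def:sieve}
A \emph{choice sieve} on $X$ is a non-empty tree $S\subseteq\NN^*$, together with non-empty open sets $U_s$ and sets $Q_s\subseteq X$ for $s\in S$, such that:
\begin{enumerate}
\item[(S1)] $U_\varepsilon=X$, and unless $s$ is a leaf, $U_s$ is the union of the $U_t$ over the children $t$ of $s$.
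\item[(S2)] $U_s\subseteq\up Q_s$, and $Q_t\subseteq Q_s$ whenever $s\sqsubseteq t$.
\item[(S3)] Every infinite branch $b$ has a \emph{limit}: a point of $\bigcap_nQ_{b|n}$ each of whose neighbourhoods includes some $Q_{b|n}$.
\item[(S4)] If $s$ is a leaf, then $U_s$ is grounded in $Q_s$.
\end{enumerate}
The sieve is \emph{adapted to $\delta$} if $Q_s=[\sigma_s]$ for words $\sigma_s$ such that $s\sqsubseteq t$ implies $\sigma_s\sqsubseteq\sigma_t$, and $\bigcup_n\sigma_{b|n}\in\dom(\delta)$ for every infinite branch $b$.
\end{definition}

In the adapted case, (S3) is witnessed by the point named by $\bigcup_n\sigma_{b|n}$. Trees of open covers as in (S1) are the sieves of Chaber, \v{C}oban and Nagami \cite{CCN}. A choice sieve without leaves and with $Q_s=U_s$ is essentially a winning strategy for the second player in the convergent Choquet game, the tool used in \cite{dBPS}.

\begin{theorem}\label{theo:main}
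For every represented space $\XX=(X,\delta)$ the following are equivalent:
\begin{enumerate}
\item $\VC_\XX$ is continuous.
\item $X$ has a choice sieve adapted to $\delta$.
\end{enumerate}
If $\delta$ is admissible, then they are also equivalent to:
\begin{enumerate}
\item[3.] $X$ has a choice sieve.
\end{enumerate}
\end{theorem}

The next two subsections contain the proof.

\subsection{From sieves to realizers}

\begin{proposition}\label{prop:sufficient}
If $X$ has a choice sieve, and either the sieve is adapted to $\delta$ or $\delta$ is admissible, then $\VC_\XX$ is continuous.
\end{proposition}
\begin{proof}
Given a presentation $p$ of $A$, we walk through $S$ from the root, maintaining $A\cap U_s\neq\emptyset$. At a node $s$ that is not a leaf, we search for a child $t$ and an entry $p(j)\subseteq U_t$, and move to $t$. The search succeeds by (S1).

If the walk is infinite, let $h(p)$ be the limit of its branch. Each open neighbourhood of $h(p)$ includes $Q_s$ for some visited node $s$. It then includes $U_s$ by (S2), and so meets $A$. Thus $h(p)\in A$.

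Suppose that the walk reaches a leaf $s$, and let $(d_k)$ be a fixed witness for (S4). We claim that $H_k=U_s\cap\bigcap_{j\geq k}\up d_j$ defines an exhaustion of $U_s$. If it fails at a name $q$, there are names $q_k\to q$ with $\delta(q_k)\in U_s\setminus H_k$. The compact set $\{\delta(q)\}\cup\{\delta(q_k)\mid k\in\NN\}$ then contradicts the choice of $(d_k)$. So by Lemma \ref{lemma:exhaustion} we can search for $j,k$ with $p(j)\subseteq H_k$. Then $A$ meets $\up d_k$, so $d_k\in A$, and we put $h(p)=d_k$.

Every search depends on a finite prefix of $p$ only. If the sieve is adapted, we write $\sigma_s$ on visiting $s$, and at a leaf we continue with a fixed name of $d_k$ extending $\sigma_s$. This produces a name of $h(p)$ continuously.

For an arbitrary sieve, $h(p)\in Q_s$ for every visited $s$, and $h$ is constant near any $p$ whose walk is finite. By (S3), $h$ is therefore topologically continuous, and admissibility yields a realizer.
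\end{proof}

\subsection{From realizers to sieves}

Assume that $\VC_\XX$ is continuous. By Lemma \ref{lemma:presentation}, some continuous map $R$ takes each presentation to a name of a point of the presented set. In this subsection $u,v,w$ denote non-empty finite words over $\PP$. Each of them extends to a presentation of $X$.

Let $r(w)$ be the longest word of length at most $|w|$ that is a prefix of $R(p)$ for all presentations $p\sqsupseteq w$. Then $r$ is monotone and $R(p)=\bigcup_nr(p|n)$. We put
\[Q(w)=[r(w)].\]
A set $P\in\PP$ is \emph{$w$-bounded} if $P\subseteq\up y$ for some $y\in Q(w)$, and \emph{$w$-unbounded} otherwise. A $w$-unbounded set stays unbounded if we enlarge it or extend $w$. Any $P$ with $P\not\subseteq\up Q(w)$ is $w$-unbounded.

An open set is \emph{$w$-terminal} if all members of $\PP$ included in it are $w$-bounded. Let $T(w)$ be the union of the $w$-terminal open sets. Then $T(w)\subseteq\up Q(w)$, and $T(v)\subseteq T(w)$ for $v\sqsupseteq w$.

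\begin{lemma}\label{lemma:basic}\leavevmode
\begin{enumerate}
\item Some entry of $w$ is included in $\up Q(w)$.
\item If $P$ is $w$-unbounded and $p\sqsupseteq w$ is a presentation, then $P\not\subseteq\up Q(p|n)$ for all large $n$.
\item If $x\notin T(w)$, then every open $U\ni x$ includes a $w$-unbounded set containing $x$.
\item Every non-empty $w$-terminal open set is grounded in $Q(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise there is a finite set $F$ that meets every entry of $w$ and is disjoint from $\up Q(w)$. Extend $w$ to a presentation of $\dn F$. Then $R$ names a point of $Q(w)\cap\dn F=\emptyset$.

(2) The point $y$ named by $R(p)$ lies in $Q(w)$, so there is $z\in P$ with $y\not\leq z$. The open neighbourhood $X\setminus\dn z$ of $y$ includes $\up Q(p|n)$ for large $n$.

(3) As $U$ is not $w$-terminal, it includes a $w$-unbounded set. Take the union of that set with some $P\in\PP$ satisfying $x\in P\subseteq U$.

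(4) List the members of $\PP$ included in the given set $U$, and let $H_k\in\PP$ be the union of the first $k+1$ of them. This is an exhaustion of $U$. Choose $d_k\in Q(w)$ with $H_k\subseteq\up d_k$, and apply Lemma \ref{lemma:exhaustion}(2).
\end{proof}

Call $w$ \emph{live} if all its entries are $w$-unbounded. Appending $w$-unbounded sets to a live word $w$ gives a live word. The following lemma replaces $\up Q(w)$ by a smaller set, which will turn out to be open.

\begin{lemma}\label{lemma:minimal}
There are sets $N(w)$, indexed by the live words, such that:
\begin{enumerate}
\item[(N1)] $T(w)\subseteq N(w)\subseteq\up Q(w)$.
\item[(N2)] $N(v)\subseteq N(w)$ whenever $v\sqsupseteq w$.
\item[(N3)] Some entry of $w$ is included in $N(w)$.
\item[(N4)] For each $x\in N(w)\setminus T(w)$ there is a live $v\sqsupseteq w$ such that every entry of $v$ that is included in $N(v)$ contains $x$.
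\end{enumerate}
\end{lemma}
\begin{proof}
Order the families satisfying (N1)--(N3) by pointwise inclusion. The sets $\up Q(w)$ form such a family, by Lemma \ref{lemma:basic}(1). The pointwise intersection of a chain of such families is again one; for (N3), note that a word has only finitely many entries. By Zorn's lemma there is a minimal family $N$.

Suppose that (N4) fails for $w$ and $x$, and remove $x$ from $N(v)$ for all live $v\sqsupseteq w$. This preserves (N1), because $x\notin T(w)\supseteq T(v)$, and it clearly preserves (N2). It preserves (N3), because each such $v$ has an entry that is included in $N(v)$ and omits $x$. The new family is strictly smaller, a contradiction.
\end{proof}

Fix such a family $N$, and an enumeration $P_0,P_1,\dots$ of $\PP$. A \emph{state} is a pair $(w,C)$, where $w$ is live and $C$ is a finite subset of $X\setminus\up Q(w)$. A state $(u,C')$ is a \emph{successor} of $(w,C)$ if
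\begin{itemize}
\item $u$ properly extends $w$, and $C\subseteq C'$;
\item every entry of $w$ meets $C'$;
\item every $P_i$ with $i\leq|w|$ that meets $C$ is an entry of $u$.
\end{itemize}

\begin{lemma}\label{lemma:successor}
If $(w,C)$ is a state and $x\in N(w)\setminus T(w)$, then $(w,C)$ has a successor $(u,C')$ with $x\in\inte N(u)$.
\end{lemma}
\begin{proof}
Take $v\sqsupseteq w$ as in (N4). Let $F$ consist of the points of $C$ and of one point of $P\setminus N(v)$ for each entry $P$ of $v$ with $P\not\subseteq N(v)$. Then $F\cap N(v)=\emptyset$, and every entry of $v$ meets $F\cup\{x\}$. No point of $F\cup\{x\}$ lies in $T(v)$. We shall extend $v$ to a particular presentation of $A=\dn(F\cup\{x\})$.

Let $\mathcal{F}$ be the family of $v$-unbounded sets that meet $F$. By Lemma \ref{lemma:basic}(3), every open set that meets $F$ includes a member of $\mathcal{F}$.

Let $(G_i)_{i\in\NN}$ list the $v$-unbounded sets containing $x$. Fix an injective numbering $\#$ of all words, and let $L$ be the set of live words $u$ with $x\notin\inte N(u)$. Let $\mathcal{G}$ consist of those $P\in\PP$ for which there is an $i$ such that
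\begin{equation}\label{eq:G}
G_i\subseteq P,\qquad\text{and}\qquad P\not\subseteq N(u)\ \text{ for all $u\in L$ with $\#u\leq i$.}
\end{equation}
Members of $\mathcal{G}$ are $v$-unbounded and contain $x$. Moreover, every open $U\ni x$ includes a member of $\mathcal{G}$. To see this, choose $G_i\subseteq U$ by Lemma \ref{lemma:basic}(3). For each of the finitely many $u\in L$ with $\#u\leq i$ we have $U\not\subseteq N(u)$, so some member of $\PP$ is included in $U$ but not in $N(u)$. The union of these sets with $G_i$ satisfies \eqref{eq:G}.

Let $p$ be $v$ followed by a list of $\mathcal{F}\cup\mathcal{G}$. Then $p$ presents $A$, and all prefixes of $p$ that extend $v$ are live.

\medskip\noindent\emph{Claim.} If $u$ is a prefix of $p$ extending $v$, then $x\in\inte N(u)$.

\medskip
Suppose instead that $u\in L$. By Lemma \ref{lemma:basic}(2), there is a prefix $u'\sqsupseteq u$ of $p$ such that $\up Q(u')$ includes no entry of $v$ and no $G_i$ with $i<\#u$. By (N1)--(N3), some entry $P$ of $u'$ satisfies
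\[P\subseteq N(u')\subseteq \up Q(u')\cap N(u)\subseteq N(v).\]
By the choice of $u'$, the set $P$ is not an entry of $v$. It is not in $\mathcal{F}$, since $F\cap N(v)=\emptyset$. So $P$ satisfies \eqref{eq:G} for some $i$. If $i<\#u$, then $G_i\subseteq P\subseteq\up Q(u')$ contradicts the choice of $u'$. If $i\geq\#u$, then \eqref{eq:G} contradicts $P\subseteq N(u)$. This proves the claim.

\medskip
Every member of $\PP$ that meets $C$ is $w$-unbounded, and so belongs to $\mathcal{F}$. Together with Lemma \ref{lemma:basic}(2), this lets us choose a prefix $u$ of $p$, properly extending $v$, with two properties: $u$ lists every $P_i$ with $i\leq|w|$ that meets $C$, and $\up Q(u)$ includes no entry of $w$. Form $C'$ by adding to $C$ a point of $P\setminus\up Q(u)$ for each entry $P$ of $w$. Then $(u,C')$ is a successor of $(w,C)$, and $x\in\inte N(u)$ by the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
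By Proposition \ref{prop:sufficient}, it remains to build an adapted sieve from $R$. Let $w_0$ be the word whose only entry is $X$. If $w_0$ is not live, then $X$ has a least element, and the tree with a single node and $\sigma_\varepsilon=\varepsilon$ is an adapted sieve. So assume that $w_0$ is live. Then $N(w_0)=X$ by (N3).

For live $w$ the pair $(w,\emptyset)$ is a state, so Lemma \ref{lemma:successor}, (N1) and (N2) show that $N(w)$ is open. They also show, for every state $(w,C)$, that $N(w)$ is the union of the $w$-terminal open sets and of the sets $N(u)$ for the successors $(u,C')$ of $(w,C)$. Countably many non-empty sets of these two kinds suffice for this union.

We build the tree recursively, assigning the state $(w_0,\emptyset)$ to the root. A node $s$ with state $(w,C)$ is labelled with $U_s=N(w)$ and $\sigma_s=r(w)$. It gets one child for each member of a countable cover of $N(w)$ as above. A child arising from a successor is assigned that state. A child $t$ arising from a $w$-terminal set $U$ is a leaf, labelled with $U_t=U$ and $\sigma_t=r(w)$. Conditions (S1) and (S2) hold by construction and (N1), and (S4) is Lemma \ref{lemma:basic}(4).

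Consider the states $(w_n,C_n)$ along an infinite branch. Put $p=\bigcup_nw_n$ and $A=\cl\bigcup_nC_n$. Each entry of $p$ meets some $C_n$, and hence meets $A$. If an open set $U$ meets $A$, it contains a point $c$ of some $C_n$, and $c\in P_i\subseteq U$ for some $i$. This $P_i$ is an entry of $w_{m+1}$ as soon as $m\geq n$ and $|w_m|\geq i$. So $p$ presents $A$, and $\bigcup_nr(w_n)=R(p)\in\dom(\delta)$. Thus (S3) holds and the sieve is adapted.
\end{proof}

\section{Overt choice for $T_1$-spaces}

\subsection{Continuity forces a countable base}

\begin{theorem}\label{theo:t1}
Let $\XX=(X,\delta)$ be a represented space whose topology is $T_1$. Then $\VC_\XX$ is continuous iff $X$ is quasi-Polish and $\delta$ is admissible.
\end{theorem}
\begin{proof}
One direction is Fact \ref{fact:known}(1). For the other, take an adapted choice sieve. The order $\leq$ is equality, so $U_s\subseteq Q_s$ for all $s$. Any two points of a grounded set have a common lower bound, so $U_s$ is a singleton whenever $s$ is a leaf.

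Given $x\in X$, use (S1) to follow a maximal path of nodes $s$ with $x\in U_s$. If the path ends in a leaf $s$, then $U_s=\{x\}$ and $\sigma_s$ extends to a name of $x$. If the path is infinite, then every neighbourhood of its limit contains $x$, so the limit is $x$. In that case the $U_s$ along the path form a neighbourhood base at $x$, and the union of the $\sigma_s$ names $x$. Hence the sets $U_s$ form a countable base of $X$.

If $h:\subseteq\Baire\to X$ is topologically continuous, then each $h^{-1}(U_s)$ is open in $\dom(h)$. Reading $q$, we can therefore follow such a path for $x=h(q)$, and write a name of $h(q)$. So $\delta$ is admissible. By Fact \ref{fact:known}(2), $X$ is quasi-Polish.
\end{proof}

\subsection{A lower bound in the Weihrauch lattice}

We write $f\leqWt g$ if $f$ can be solved by continuous pre- and postprocessing around one call to $g$, where the postprocessing may read the original input. An instance of $\ACC_\NN$ is a stream that announces at most one natural number, and a solution is any number that is never announced. The next proposition was obtained for CoPolish spaces in \cite{dBPS}.

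\begin{proposition}\label{prop:acc}
If $\XX$ is a represented $T_1$-space without a countable base, then $\ACC_\NN\leqWt\VC_\XX$.
\end{proposition}
\begin{proof}
The sets $\inte[\sigma]$ do not form a base. So there is a point $x$ each of whose names has a prefix $\tau$ with $x\in[\tau]\setminus\inte[\tau]$. List all words with this property as $(\tau_a)_{a\in\NN}$, allowing repetitions. For each $a$, choose non-empty finite sets $F_{a,0}\subseteq F_{a,1}\subseteq\cdots$ whose union is a dense subset of $X\setminus[\tau_a]$. Then $x\notin F_{a,j}$, and each neighbourhood of $x$ meets $F_{a,j}$ for all large $j$.

Given an instance, let $A=\{x\}$ if nothing is announced, and let $A=F_{0,a}\cup F_{a,j}$ if $a$ is announced at time $j$. We obtain a name of $A$ continuously by accepting an open set $U$ in either of two events:
\begin{itemize}
\item An announcement has been made, and $U$ meets the corresponding finite set.
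\item For some $b$ and $j$, nothing is announced before time $j$, and $U$ contains $x$, meets $F_{0,b}$, and meets $F_{a,j}$ for all $a<b$.
\end{itemize}
In the second event $U$ meets $A$ whatever happens later. If nothing is ever announced, the second event occurs for every $U\ni x$.

Now let $q$ name a point of $A$. If we see $a$ announced, we answer $a+1$. If we first find a number $a$ and a word $\sigma$ with $\tau_a\sqsubseteq\sigma\sqsubseteq q$ and $[\sigma]\cap F_{0,a}=\emptyset$, we answer $a$. This answer is correct, since an announcement of $a$ would make $A$ disjoint from $[\sigma]$. If nothing is announced, then $q$ names $x$, and such $a$ and $\sigma$ exist because each $F_{0,a}$ is closed and omits $x$.
\end{proof}

\section{Overt choice for countably-based spaces}

In this section all representations are admissible.

\subsection{Coinitial subspaces of quasi-Polish spaces}

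\begin{definition}
A subspace $\XX$ of $\mathbf{Y}$ is \emph{continuously coinitial} if the multivalued function $\mathbf{Y}\rightrightarrows\XX$ that asks for some $x\in X$ with $x\leq y$ is total and continuous.
\end{definition}

\begin{theorem}\label{theo:cb}
For a countably-based space $\XX$ the following are equivalent:
\begin{enumerate}
\item $\VC_\XX$ is continuous.
\item $X$ has a choice sieve without leaves.
\item $\XX$ is a continuously coinitial subspace of a quasi-Polish space $\mathbf{Y}$.
\end{enumerate}
If $X\subseteq\OO(\NN)$, then $Y$ can be taken to be a $\bPi$-set with $X\subseteq Y\subseteq\OO(\NN)$.
\end{theorem}
\begin{proof}
$1\Rightarrow2$. Take a choice sieve by Theorem \ref{theo:main}. Let $s$ be a leaf, with $(d_k)$ witnessing (S4). We claim that the open sets $V_k=U_s\cap\inte\up d_k$ cover $U_s$. If $x\in U_s$ lay in none of them, first countability would give points $x_k\in U_s\setminus\up d_k$ converging to $x$. The compact set $\{x\}\cup\{x_k\mid k\in\NN\}$ would contradict the choice of $(d_k)$.

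For each non-empty $V_k$, attach to $s$ an infinite path whose nodes $t$ all have $U_t=V_k$ and $Q_t=\{d_k\}$. Doing so at every leaf gives a choice sieve without leaves.

$2\Rightarrow3$. Regard $X$ as a subspace of $\OO(\NN)$. Choose open sets $\widetilde U_s\subseteq\OO(\NN)$ with $\widetilde U_s\cap X=U_s$ and $\widetilde U_\varepsilon=\OO(\NN)$. Let $Y$ be defined by the conditions
\begin{align*}
y\in\widetilde U_s&\Rightarrow y\in\textstyle\bigcup\{\widetilde U_t\mid t\text{ a child of }s\} &&\text{for all $s$,}\\
y\in\widetilde U_s&\Rightarrow m\in y&&\text{for all $s,m$ with $U_s\subseteq B_{\{m\}}$.}
\end{align*}
Then $Y$ is a $\bPi$-set that includes $X$. From a name of $y\in Y$ we can continuously find an infinite branch $b$ with $y\in\widetilde U_{b|n}$ for all $n$. Its limit $x\in X$ depends continuously on $b$, since the limits of all branches through $s$ lie in $Q_s$. By admissibility we obtain a name of $x$.

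If $m\in x$, then $B_{\{m\}}$ includes some $Q_{b|n}$, and hence includes $U_{b|n}$. So $m\in y$. Thus $x\leq y$.

$3\Rightarrow1$. From a non-empty $A\in\VV(\XX)$ we continuously obtain $\cl_Y(A)\in\VV(\mathbf{Y})$, and then a point $y\in\cl_Y(A)$ by Fact \ref{fact:known}(1). Any $x\in X$ with $x\leq y$ lies in $X\cap\cl_Y(A)=A$.
\end{proof}

We can now characterize the quasi-Polish spaces by overt choice without the $T_1$-axiom. In particular, we obtain a converse to \cite[Corollary 21]{dBPS}.

\begin{corollary}\label{corr:sober}
For a countably-based space $\XX$ the following are equivalent:
\begin{enumerate}
\item $X$ is quasi-Polish.
\item $X$ is sober, and finding a dense sequence in a non-empty $A\in\VV(\XX)$ is continuous.
\item $X$ is sober, and every non-empty open subspace of $\XX$ has continuous overt choice.
\end{enumerate}
\end{corollary}
\begin{proof}
$1\Rightarrow2$ follows from Fact \ref{fact:known}(1).

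$2\Rightarrow3$. Given a non-empty closed subset $A$ of an open subspace $U$, find a dense sequence in $\cl_X(A)$ and search it for a member of $U$. That member lies in $A$.

$3\Rightarrow1$. Regard $X$ as a subspace of $\OO(\NN)$. For each finite $e$, Theorem \ref{theo:cb} gives a $\bPi$-set $Y_e\supseteq X\cap B_e$ each of whose points lies above a point of $X\cap B_e$. (If $X\cap B_e$ is empty, take $Y_e=\emptyset$.) The set
\[Y=\{y\mid \forall e\ (y\in B_e\Rightarrow y\in Y_e)\}\]
is $\bPi$ and includes $X$.

Let $y\in Y$. The set $A=\{x\in X\mid x\subseteq y\}$ is closed in $X$, and it meets $B_e$ iff $e\subseteq y$. Since $B_e\cap B_{e'}=B_{e\cup e'}$, it is non-empty and irreducible. By sobriety, $A$ is the closure of a point $x\in X$. Then $x$ and $y$ have the same finite subsets, so $y=x$. Hence $X=Y$.
\end{proof}

\subsection{Overt choice for specific spaces}

\begin{example}
The space $\{z\subseteq\NN\mid |\NN\setminus z|\leq1\}$ is quasi-Polish. Each of its points lies above a point of the subspace $\{\NN\setminus\{n\}\mid n\in\NN\}$. That subspace is $T_1$ and not sober, so its overt choice is discontinuous. Thus the word ``continuously'' is needed in Theorem \ref{theo:cb}.

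Next, give $\NN$ the topology of upward closed sets. Every non-empty open subspace has a least element, and hence has continuous overt choice. The space is not sober, so sobriety is needed in Corollary \ref{corr:sober}.
\end{example}

The following space shows that the leaves cannot be omitted from Theorem \ref{theo:main}, and that Theorem \ref{theo:cb} and Corollary \ref{corr:sober} need a countable base.

\begin{proposition}\label{prop:example}
Let $\mathbf{Z}=\OO(\Baire)\setminus\{\emptyset\}$. Then $Z$ is sober, and all non-empty open subspaces of $\mathbf{Z}$ have continuous overt choice. However, $Z$ has no choice sieve without leaves, and it is not countably-based.
\end{proposition}
\begin{proof}
The space $\OO(\Baire)$ is admissibly represented and carries the Scott topology \cite{schroder}. For Polish spaces, the Scott topology on the open sets is the compact-open one \cite{DGL}. So $Z$ has a base of sets $\Box K=\{W\mid K\subseteq W\}$, with $K\subseteq\Baire$ compact and non-empty, and $\leq$ is inclusion.

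Let $\mathcal{A}\subseteq Z$ be closed and irreducible. Each non-empty compact $K\subseteq\bigcup\mathcal{A}$ is a finite union of non-empty compact sets $K_i$, each included in a member of $\mathcal{A}$. By irreducibility, $\mathcal{A}$ meets $\bigcap_i\Box K_i=\Box K$. Hence $\bigcup\mathcal{A}\in\mathcal{A}$, and $\mathcal{A}$ is the closure of this point. So $Z$ is sober.

Next we show that $\Box K$ is grounded in itself, via the decreasing sequence $d_k=\bigcup_{q\in K}(q|k)\Baire$. If not, there are a compact $\mathcal{K}\subseteq\Box K$, members $W_k\in\mathcal{K}$ and points $q_k\in d_k\setminus W_k$ for all $k$. The sets $K_n=K\cup\{q_k\mid k\geq n\}$ are compact, and the $\Box K_n$ form an increasing open cover of $\Box K$. But $W_n\notin\Box K_n$ for all $n$, contradicting the compactness of $\mathcal{K}$.

Every non-empty open subspace is a countable union of sets $\Box K$. It therefore has a choice sieve of height one, with $Q_s=U_s$ throughout, and Theorem \ref{theo:main} applies.

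Suppose that $Z$ had a choice sieve without leaves. Let $W$ be the limit of an infinite branch $b$, and choose $\Box L_n\subseteq U_{b|n}$ with $L_n$ compact and non-empty. Every neighbourhood of $W$ includes some $\Box L_n$. As $W$ is not covered by countably many compact sets, there is $q\in W\setminus\bigcup_nL_n$. Then $\Baire\setminus\{q\}$ belongs to every $\Box L_n$, but not to the neighbourhood $\Box\{q\}$ of $W$. This is a contradiction. The last assertion now follows from Theorem \ref{theo:cb}.
\end{proof}

\subsection{Computability of overt choice}

A space is \emph{computably Hausdorff} if inequality of points is semidecidable. For a subspace $\XX$ of $\OO(\NN)$, we may take the names of $A\in\VV(\XX)$ to be the enumerations of the finite sets $e$ with $A\cap B_e\neq\emptyset$.

\begin{theorem}\label{theo:effective}
Let $\XX$ be a computably overt, computably Hausdorff subspace of $\OO(\NN)$. Then $\VC_\XX$ is computable iff $\XX$ is computably quasi-Polish.
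\end{theorem}
\begin{proof}
One direction is Fact \ref{fact:known}(1). For the other, fix a machine $R$ computing $\VC_\XX$. For a word $w$ of finite sets, let $r(w)$ be the finite set that $R$ enumerates within $|w|$ steps on input $w$.

We first construct a computable dense sequence $D$ in $X$. By overtness we can list the words $w$ all of whose entries $e$ satisfy $X\cap B_e\neq\emptyset$. For each of them, put into $D$ the output of $R$ on $w$ followed by a computable name of $X\in\VV(\XX)$. This point includes $r(w)$. If $x\in X\cap B_e$, then any name of $\{x\}$ has a prefix $w$ with $e\subseteq r(w)$. So $D$ is dense.

Since $\XX$ is computably Hausdorff, there are c.e.\ open sets $W_d\subseteq\OO(\NN)$ with $W_d\cap X=X\setminus\{d\}$, uniformly in the index of $d\in D$.

Let $q$ enumerate an arbitrary set $z\subseteq\NN$, and let $z_n$ be the part enumerated in the first $n$ steps. We run the following procedure, which maintains a finite set $C\subseteq D$, initially empty. Throughout, it dovetails all finite subsets of $z$ and of the members of $C$ into the input of $R$. Write $w$ for the input given so far. In phase $n$ the procedure searches, in parallel with this, for $d\in D$ with $z_n\subseteq d$ and $r(w)\in W_d$. On finding one, it adds $d$ to $C$ and starts phase $n+1$.

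Let $\rho(q)$ be the set enumerated by $R$, and let $C_\infty$ be the set of all points ever added to $C$. We claim that $z\in X$ iff the following hold:
\begin{enumerate}
\item[(a)] Every $z_n$ is included in some $d\in D$.
\item[(b)] For every $d\in D$, either $z\in W_d$ or $z=d$.
\item[(c)] $\rho(q)=z$.
\end{enumerate}
These conditions are $\Pi^0_2$ in $q$, so the claim and Fact \ref{fact:known}(3) finish the proof.

Let $z\in X$. Then (a) and (b) are clear. The input of $R$ names $\cl_X(\{z\}\cup C_\infty)$, so $\rho(q)\in X$. At any moment, $w$ extends to a name of the finite set $\{z\}\cup C$, so $r(w)$ is included in a member of that set. It is not included in any $d\in C$, because $r(w)\in W_d$ and $d\notin W_d$. Hence $r(w)\subseteq z$ at all times, and $\rho(q)\subseteq z$. As $X$ is $T_1$, this gives (c).

Conversely, assume (a)--(c). If every phase ends, then each finite subset of $z$ is included in a member of $C_\infty$. The input of $R$ then names $\cl_X(C_\infty)$, and $z=\rho(q)\in X$.

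If phase $n$ never ends, take $d\supseteq z_n$ by (a). If $z$ were in $W_d$, then by (c) we would eventually have $r(w)\in W_d$, and the phase would end. So $z=d\in X$ by (b).
\end{proof}

The one-point space discussed after \cite[Corollary 23]{dBPS} shows that computable overtness cannot be dropped. The other hypothesis cannot be weakened to a classical separation axiom.

\begin{proposition}
There is a computably overt subspace $\XX$ of $\OO(\NN)$ with the discrete topology such that $\VC_\XX$ is computable, but $\XX$ is not precomputably quasi-Polish.
\end{proposition}
\begin{proof}
Let $E\subseteq\NN$ be c.e.\ and not computable, and let $X=\{E\cup\{n\}\mid n\notin E\}$. This space is discrete. It is computably overt, because $X$ meets $B_e$ iff $|e\setminus E|\leq1$.

Given a non-empty $A\in\VV(\XX)$, we output all of $E$. In parallel we go through the numbers $n$ with $A\cap B_{\{n\}}\neq\emptyset$, in order of appearance. We output the current number, and move on only when it appears in $E$. This process settles on some $n\notin E$, so we enumerate $E\cup\{n\}\in A$.

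Suppose that $\XX$ is computably isomorphic to a $\Pi^0_2$-set $Y\subseteq\OO(\NN)$. The isomorphism and its inverse extend to enumeration operators $\Phi$ and $\Psi$. So $X=\{z\mid\Phi(z)\in Y\wedge\Psi(\Phi(z))=z\}$ is itself $\Pi^0_2$.

As $E\notin X$, there are c.e.\ open sets $U,V$ with $X\cap U\subseteq V$ and $E\in U\setminus V$. Since $U$ is upward closed, it includes $X$, and so $X\subseteq V$. Thus $n\notin E$ iff $E\cup\{n\}\in V$. This makes the complement of $E$ c.e., a contradiction.
\end{proof}

\section{Summary}

We combine our results on $T_1$-spaces with three results of \cite{dBPS} on admissibly represented spaces. Here $\LPO$ is the task of deciding whether a sequence contains a zero.
\begin{itemize}
\item If $X$ is countably-based, then every problem with values in $\NN$ that is $\leqWt\VC_\XX$ is continuous (Proposition 28, relativized).
\item If $X$ is Fr\'echet-Urysohn, then $\LPO\nleqWt\VC_\XX$ (by Theorem 63, whose proof covers continuous reductions).
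\item If $X$ is $T_1$ and not Fr\'echet-Urysohn, then $\LPO\leqWt\VC_\XX$ (Theorem 64).
\end{itemize}
With Theorem \ref{theo:t1} and Proposition \ref{prop:acc}, these extend the case distinction of \cite[Corollary 68]{dBPS} from CoPolish spaces to all admissibly represented $T_1$-spaces, apart from its upper bounds.

\begin{corollary}\label{corr:summary}
Every admissibly represented $T_1$-space $\XX$ falls into exactly one of the following cases:
\begin{enumerate}
\item $X$ is quasi-Polish, and $\VC_\XX$ is continuous.
\item $X$ is countably-based but not quasi-Polish, $\VC_\XX$ is discontinuous, and $\ACC_\NN\nleqWt\VC_\XX$.
\item $X$ is Fr\'echet-Urysohn but not countably-based, $\ACC_\NN\leqWt\VC_\XX$, and $\LPO\nleqWt\VC_\XX$.
\item $X$ is not Fr\'echet-Urysohn, and $\LPO\leqWt\VC_\XX$.
\end{enumerate}
\end{corollary}

Theorem \ref{theo:main} has no hypotheses, but its proof is not effective, and Theorem \ref{theo:effective} covers only a special case of the corresponding question about computability.

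\begin{question}
Which computably overt subspaces of $\OO(\NN)$ have computable overt choice?
\end{question}

\end{document}
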